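\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}

\title{Glauber dynamics from the ground state:\\ fast for ferromagnets, slow in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A natural way to sample a spin system at low temperature is to start the Glauber dynamics in a ground state. Chen, Galanis, Goldberg, Perkins, Stewart and Vigoda analyzed a restricted form of this chain on expander graphs. They asked whether the restriction can be dropped, and whether $O(n\log n)$ steps are enough. We answer both questions.

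For the ferromagnetic Potts model and the bipartite hard-core model, the unrestricted chain converges in polynomial time on every bounded-degree expander, throughout their range of parameters. For the Potts model on $\alpha$-expanders of maximum degree $\Delta$, the worst-case number of steps is $n^{(1+o(1))\Delta/(4\alpha)}$ when $\Delta/\alpha$ and the inverse temperature are large. In particular, $O(n\log n)$ steps do not suffice.

For general spin systems the method fails. At every sufficiently low fixed temperature we construct bounded-degree Ising models, with couplings of both signs, that have a unique ground state and satisfy a uniform Peierls bound. Started in the ground state, their Glauber dynamics enters an exponentially unlikely set and stays there for an exponentially long time.
\end{abstract}

\section{Introduction}

The ferromagnetic $q$-color Potts model on a graph $G=(V,E)$ at inverse temperature $\beta>0$ is the distribution
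\[
\mu(\sigma)\propto e^{-\beta m(\sigma)},\qquad \sigma\in[q]^V,
\]
where $m(\sigma)$ counts the edges whose endpoints have different colors. The hard-core model at fugacity $\lambda$ gives an independent set $I$ probability proportional to $\lambda^{|I|}$. The simplest sampler for either model is the \emph{Glauber dynamics}. In one step it picks a uniformly random vertex and redraws its spin from the conditional distribution given all other spins. We write $P$ for its transition matrix and $n=|V|$.

At low temperature this chain mixes exponentially slowly on expanders, because it cannot pass from one ground state to another. Efficient samplers exist nonetheless. They describe a configuration by its deviations from a ground state, which form a polymer model. That model is then treated by the cluster expansion~\cite{HPR,JKP} or by a Markov chain that adds and removes whole polymers~\cite{CGGPSV}.

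It was suggested in~\cite{HPR,JKP} that the Glauber dynamics should also work if it is started in a ground state. Chen et al.~\cite{CGGPSV} proved this for a modified chain, which rejects every move creating a deviation of more than logarithmic size. They left two questions open~\cite[Section 1.3]{CGGPSV}: does the unrestricted chain work, and does it need only $O(n\log n)$ steps?

Later work has treated particular graphs. Gheissari and Sinclair~\cite{GS} analyzed the Ising model on tori and on random regular graphs. Gheissari, Sly and Sohn~\cite{GSS} allowed biased initial states for the Ising and Potts models on random regular graphs, and the temperature range was widened in~\cite{PS,LS}. Galanis and \v{S}tefankovi\v{c}~\cite{GSt} obtained $n^{3/2+o(1)}$ steps for the hard-core, Ising and random-cluster models on random regular graphs, throughout the low-temperature regime. An arbitrary expander differs from these graphs in that it may contain small, dense, weakly attached pieces, in which a deviation can survive for a long time. We know of no earlier result for the unrestricted chain in that generality.

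\subsection{Polymer models with a ground state}

Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge3$, and fix a \emph{ground state} $g\in[q]^V$. The \emph{defect set} of a configuration $\sigma$ is $D(\sigma)=\{v:\sigma_v\ne g_v\}$. A connected component of $D(\sigma)$, together with its spins, is a \emph{polymer} of $\sigma$. As in~\cite{CGGPSV}, we consider distributions
\[
\mu(\sigma)\propto w(\sigma)=\prod_{\gamma\text{ a polymer of }\sigma}w_\gamma,\qquad w_\gamma\ge0 .
\]
Let $\eta$ bound the ratio of any two positive weights $w(\sigma),w(\sigma')$ for which $\sigma,\sigma'$ differ at one vertex.

Let $\cS$ be a family of connected vertex sets, closed under taking connected subsets. Let $L\geq1$ be an integer such that $\cS$ contains every connected set of at most $L$ vertices. A polymer is \emph{allowed} if its vertex set is in $\cS$ and its weight is positive. Let $\Omega$ be the set of configurations all of whose polymers are allowed. The \emph{phase} of $g$ is $\pi=\mu(\cdot\mid\Omega)$. Throughout,
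\[
\kappa=e(q-1)\Delta .
\]

\begin{definition}
The model satisfies the \emph{Peierls condition} with constant $\tau\ge2\log\kappa$ if $w_\gamma\le e^{-\tau|\gamma|}$ for every allowed $\gamma$. We then put $r=\kappa e^{-\tau}$, so that $r\le1/\kappa<1/8$.
\end{definition}

The polymer sampling condition of~\cite{CGGPSV} implies the Peierls condition.

\begin{definition}
A nondecreasing function $b\geq0$ is a \emph{barrier} if the vertices of every allowed polymer $\gamma$ can be reset to their ground spins one at a time, in some order, so that the configuration formed by what remains of $\gamma$ always has weight at least $e^{-b(|\gamma|)}w_\gamma$.
\end{definition}

The third condition is the one that singles out ferromagnets.

\begin{definition}
A \emph{majorant} is a two-spin model on subsets $D\subseteq V$, with weight $\bar w(D)=\prod_S\bar w_S$ over the components $S$ of $D$, such that:
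\begin{enumerate}[(a)]
\item $\bar w_S\le(q-1)^{|S|}e^{-\tau|S|}$ for all $S\in\cS$;
\item if $w(\sigma)>0$, $\bar w(D)>0$ and $D(\sigma)\subseteq D$, then for every $v$ the probability that an update of $\sigma$ at $v$ leaves a defect at $v$ is at most the probability that an update of $D$ at $v$ leaves $v$ in $D$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that the model satisfies the Peierls condition, has barrier $b$, and has a majorant. For $\eps\in(0,1)$ let
\begin{equation}\label{eq:MA}
M=\left\lfloor\frac{\log(n/\eps)}{\log(1/r)}\right\rfloor,\qquad A=2q\eta M\kappa^Me^{b(M)} .
\end{equation}
Then for every integer $t>An^2/\eps^2$,
\[
\tv{P^t(g,\cdot)-\pi}\le\eps+(t+1)\,n\,r^{L/\Delta}.
\]
\end{theorem}

In our applications $L$ is linear in $n$, so the last term is negligible for an exponentially long time.

\subsection{Applications}

A graph is an \emph{$\alpha$-expander} if $e(S,V\setminus S)\ge\alpha|S|$ whenever $|S|\le n/2$, where $e(\cdot,\cdot)$ counts the edges between two sets. For the Potts model, let $\nu_t$ be the law of the Glauber dynamics after $t$ steps from a uniformly random monochromatic configuration.

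\begin{theorem}\label{thm:potts}
Fix $q\ge2$, $\Delta\ge3$, $\alpha>0$ and $\beta\ge2\log(eq\Delta)/\alpha$, and let
\[
\chi=\frac{\beta\Delta/4+\log\kappa}{\beta\alpha-\log\kappa}\le\frac{\Delta}{2\alpha}+1 .
\]
There are $c,C>0$ such that, for all large $n$, every $n$-vertex $\alpha$-expander of maximum degree at most $\Delta$, and every $\eps\in[e^{-cn},1)$,
\[
\tv{\nu_t-\mu}\le\eps\qquad\text{for all }t\ge C(n/\eps)^{2+\chi}\log(n/\eps).
\]
\end{theorem}

This range of $\beta$ contains the range of~\cite{CGGPSV}, so the first question has a positive answer. The second has a negative answer.

\begin{theorem}\label{thm:lower}
Fix integers $q\ge2$, $\alpha\ge1$ and $\Delta\ge17\alpha$, and any $\beta\ge2\log(eq\Delta)/\alpha$. There is a sequence of $\alpha$-expanders of maximum degree at most $\Delta$, with $n\to\infty$, on which
\[
\tv{\nu_t-\mu}=1-o(1)\qquad\text{for all }t\le n^{\frac{\Delta-2\sqrt\Delta}{4\alpha}-3}.
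\]
\end{theorem}

When $\Delta/\alpha\to\infty$ and $\beta\alpha/\log(q\Delta)\to\infty$, the exponents of $n$ in Theorems~\ref{thm:potts} and~\ref{thm:lower} are both $(1+o(1))\Delta/(4\alpha)$. The polymer dynamics of~\cite{CGGPSV} takes near-linear time on the same graphs.

A bipartite graph with sides $V^0,V^1$ is a \emph{bipartite $\alpha$-expander} if $|N(S)|\ge(1+\alpha)|S|$ for all $S\subseteq V^i$ with $|S|\le|V^i|/2$ and $i\in\{0,1\}$. For the hard-core model, let $\Omega^i$ consist of the independent sets $I$ for which every component of $I\triangle V^i$ contains at most half of $V^{1-i}$. Let $\pi^i=\mu(\cdot\mid\Omega^i)$.

\begin{theorem}\label{thm:hc}
Fix $\Delta\ge3$, $\alpha\in(0,1)$ and $\lambda\ge(3\Delta)^{6/\alpha}$. There are $c,C>0$ such that the following holds for all large $n$, every $n$-vertex bipartite $\alpha$-expander of maximum degree at most $\Delta$, and every $\eps\in[e^{-cn},1)$. For $i\in\{0,1\}$,
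\[
\tv{P^t(V^i,\cdot)-\pi^i}\le\eps\qquad\text{whenever }C(n/\eps)^{3+2/\alpha}\log(n/\eps)\le t\le e^{cn}.
\]
Moreover, $\mu$ is within total variation distance $2e^{-n}$ of a mixture of $\pi^0$ and $\pi^1$.
\end{theorem}

As in~\cite{CGGPSV}, the weights of the two phases have to be estimated separately when the graph has no symmetry.

\subsection{Systems without a majorant}

The restricted chain is analyzed in~\cite[Section 5]{CGGPSV} for general polymer models. One might therefore expect that Theorem~\ref{thm:general} does not need a majorant. This is false, even for pair interactions and a unique ground state. For $\sigma\in\{0,1\}^V$, write $|\sigma|$ for the number of ones.

\begin{theorem}\label{thm:counter}
There are absolute constants $\beta_0,C_0$ with the following property. For every $\beta\ge\beta_0$ there are $c>0$ and arbitrarily large graphs of maximum degree $401$, each with a Hamiltonian
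\[
H(\sigma)=\sum_{v\in V}h_v\sigma_v+\sum_{uv\in E}J_{uv}\sigma_u\sigma_v,\qquad\sigma\in\{0,1\}^V,
\]
whose coefficients are integers in $[-C_0,C_0]$, such that:
\begin{enumerate}[(a)]
\item $H(\sigma)\ge|\sigma|$ for every $\sigma$;
\item the Glauber dynamics for $\mu\propto e^{-\beta H}$ satisfies $\tv{P^t(0,\cdot)-\mu}\ge9/10$ for all $t\le e^{cn}$.
\end{enumerate}
\end{theorem}

By (a), the all-zero configuration is the unique ground state, and every polymer has weight at most $e^{-\beta|\gamma|}$. So the polymer dynamics samples these models in near-linear time, and the restricted Glauber dynamics samples them in polynomial time~\cite{CGGPSV}. Only the unrestricted chain fails.

The mechanism is a ratchet driven by entropy. A gadget can flip a switch by releasing a mobile polymer into a large tree, and it can flip the switch back quickly only by absorbing one. The ground state contains no such polymers, so for a while nearly all switches are on. Acting together, they push an expander into a metastable state.

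The failure is caused by the abrupt start, and disappears if the system is warmed up slowly. For $\rho\ge0$ let $\mu_\rho(\sigma)\propto w(\sigma)e^{-\rho|D(\sigma)|}$.

\begin{proposition}\label{prop:anneal}
Fix $q,\Delta,\eta$. Suppose that $w>0$ and that the Peierls condition holds with $\cS$ the family of all connected sets. Let $\eps\in(0,1/2)$ and $\ell=\lceil n\log(n/\eps)\rceil$. There is $N=(n/\eps)^{O(1)}$ with the following property. Start at $g$ and run $N$ Glauber steps for $\mu_{j/n}$, for each of $j=\ell-1,\dots,0$ in turn. The output is within total variation distance $\eps$ of $\mu$.
\end{proposition}

\paragraph{Methods.}
The ground state is exponentially unlikely, so it is not a warm start, and the Potts dynamics is not monotone. We use entropy to find a time at which the law of the chain is nearly stationary under single-site moves. This is the viewpoint of locally stationary distributions~\cite{LMRRW}. We then apply a Poincar\'e inequality on the set of configurations with small polymers. The majorant is needed only to place the chain in this set at one time, rather than at all times. That matters because the running time can far exceed the waiting time for a large polymer.

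The Poincar\'e inequality sharpens the comparison argument of~\cite{CGGPSV} and uses the birth and death process of~\cite{FFG}. Comparison with a stationary restricted chain is used in~\cite{GS}, and a dominating two-spin process in~\cite{GSS}. Proposition~\ref{prop:anneal} follows the combination of weak Poincar\'e inequalities and annealing in~\cite{HMRW,GSt}.

\paragraph{What is not proved.}
All of our results concern regimes in which some efficient sampler was already known. They do not give an FPRAS for \#BIS, the central open problem of the area; see~\cite{LY} for recent progress on it. We also do not characterize the expanders on which $O(n\log n)$ steps suffice, and we prove no lower bound for the hard-core model.

\section{Polymer models and Markov chains}

\subsection{Polymer sizes}

A vertex lies in at most $(e\Delta)^{k-1}$ connected sets of size $k$~\cite{BCKL}. Under the Peierls condition, it follows that
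\begin{equation}\label{eq:sum}
\sum_{\gamma\ni v,\ |\gamma|=k}w_\gamma\le\frac{r^k}{e\Delta},
\end{equation}
where here and below sums run over allowed polymers. Erasing a polymer maps $\Omega$ into itself, so $\gamma$ is present under $\pi$ with probability at most $w_\gamma$. Since $e\Delta(1-r)>7$, for every real $k>0$ we get
\begin{equation}\label{eq:tail}
\pi(\text{some polymer has at least $k$ vertices})\le nr^k/7 .
\end{equation}
The same bound holds for a majorant conditioned on all components being in $\cS$. We also have
\begin{equation}\label{eq:ground}
\log\frac1{\pi(g)}\le\sum_\gamma\log(1+w_\gamma)\le\sum_\gamma w_\gamma\le\frac n{56}.
\end{equation}
Finally, if $k\ge n/2$, then each configuration in $\Omega$ with $k$ defects has weight at most $e^{-\tau k}$, and $(q-1)e^{-\tau}\le(e\Delta)^{-2}$. Hence
\begin{equation}\label{eq:half}
\pi(|D(\sigma)|\ge n/2)\le2^n(e\Delta)^{-n}\le e^{-n}.
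\end{equation}

\subsection{Convergence from a Poincar\'e inequality on a subset}

Write $\Var_v$ and $\Ent_v$ for variance and entropy under $\pi$, conditional on all spins except the one at $v$. Let $\cE(f)=\sum_v\E_\pi[\Var_vf]$.

\begin{lemma}\label{lem:entropy}
Let $\xi_s$ be the law after $s$ steps of the Glauber dynamics for $\pi$, started from $\xi_0$. Let $\Omega'\subseteq\Omega$, put $\pi'=\pi(\cdot\mid\Omega')$, and let $T\ge1$ be an integer. Suppose that
\begin{enumerate}[(a)]
\item $\xi_s(\Omega\setminus\Omega')\le\delta_1$ for all $s<T$, and $\pi(\Omega\setminus\Omega')\le\delta_2$;
\item $\pi(\Omega')\Var_{\pi'}(f)\le A\,\cE(f)$ for all $f:\Omega\to\mathbb R$.
\end{enumerate}
Then for all $t\ge T$,
\[
\tv{\xi_t-\pi}\le\delta_1+\delta_2+2\sqrt{An\KL(\xi_0\|\pi)/T}.
\]
\end{lemma}

\begin{proof}
Let $f_s=\sqrt{\xi_s/\pi}$. An update at $v$ lowers $\KL(\xi_s\|\pi)$ by exactly $\E_\pi[\Ent_vf_s^2]$, and $\Ent f^2\ge\Var f$ for $f\ge0$. By convexity of relative entropy,
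\[
\KL(\xi_s\|\pi)-\KL(\xi_{s+1}\|\pi)\ge\cE(f_s)/n .
\]
So some $s<T$ has $\cE(f_s)\le n\KL(\xi_0\|\pi)/T$. Fix this $s$, and put $\zeta=A\,\cE(f_s)$ and $a=\E_{\pi'}f_s$.

By (b), $\sum_{\Omega'}\pi\,(f_s-a)^2\le\zeta$. We also have $\sum_{\Omega'}\pi a^2\le\sum_{\Omega'}\pi f_s^2\le1$. Cauchy--Schwarz gives
\[
\sum_{\sigma\in\Omega'}|\xi_s(\sigma)-a^2\pi(\sigma)|\le2\sqrt\zeta .
\]
In particular $|\xi_s(\Omega')-a^2\pi(\Omega')|\le2\sqrt\zeta$. Therefore $\sum_{\Omega'}|\xi_s-\xi_s(\Omega')\pi'|\le4\sqrt\zeta$, and so $\tv{\xi_s-\pi'}\le\delta_1+2\sqrt\zeta$. To finish, note that $\tv{\pi'-\pi}\le\delta_2$ and that the distance to stationarity does not increase with time.
\end{proof}

Let $\Omega_M$ be the set of $\sigma\in\Omega$ whose polymers all have at most $M$ vertices, and let $\pi_M=\pi(\cdot\mid\Omega_M)$.

\begin{lemma}\label{lem:poincare}
Under the Peierls condition with barrier $b$, for every integer $M\ge0$ and every $f$,
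\[
\pi(\Omega_M)\Var_{\pi_M}(f)\le2q\eta M\kappa^Me^{b(M)}\,\cE(f).
\]
\end{lemma}

\begin{proof}
For $M=0$ the left side vanishes, so let $M\ge1$. Two polymers are \emph{incompatible}, written $\gamma\nsim\gamma'$, if they intersect or are adjacent. Consider the following continuous-time chain on $\Omega_M$. Each polymer present is erased at rate $1$. Each allowed $\gamma$ with $|\gamma|\le M$ is added at rate $w_\gamma$, if it is compatible with all polymers present. This chain is reversible for $\pi_M$.

Define the distance between two configurations to be the total size of the polymers that belong to exactly one of them. Couple two copies that differ by a single polymer $\gamma$ by giving them the same clocks. By~\eqref{eq:sum}, the distance has drift at most
\[
-|\gamma|+\sum_{\gamma'\nsim\gamma}|\gamma'|w_{\gamma'}
\le-|\gamma|+\frac{(\Delta+1)|\gamma|}{e\Delta}\sum_{k\ge1}kr^k\le-\frac{|\gamma|}2 .
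\]
By path coupling, the semigroup at time $t$ contracts Lipschitz constants by $e^{-t/2}$. Applying this to eigenfunctions shows that the spectral gap is at least $1/2$. Thus
\begin{equation}\label{eq:bd}
\pi(\Omega_M)\Var_{\pi_M}(f)\le2\sum_{\sigma\in\Omega_M}\ \sum_{\gamma\text{ a polymer of }\sigma}\pi(\sigma)\bigl(f(\sigma)-f(\sigma\setminus\gamma)\bigr)^2 .
\end{equation}

For each $\gamma$ fix an erasing order as in the definition of a barrier. It gives a path $\sigma=\sigma^0,\dots,\sigma^{|\gamma|}=\sigma\setminus\gamma$ in $\Omega$ with $\pi(\sigma^i)\ge e^{-b(M)}\pi(\sigma)$. By Cauchy--Schwarz, the summand in~\eqref{eq:bd} is at most
\[
Me^{b(M)}\sum_i\pi(\sigma^{i-1})\bigl(f(\sigma^{i-1})-f(\sigma^i)\bigr)^2 .
\]
In $\cE(f)$, the square $(f(\sigma^{i-1})-f(\sigma^i))^2$ has coefficient at least $\pi(\sigma^{i-1})/(q\eta)$. A step that resets the vertex $v$, together with the polymer $\gamma\ni v$, determines $\sigma$ and $i$. At most $\kappa^M$ polymers of size at most $M$ contain $v$. So each step is used at most $\kappa^M$ times, and the lemma follows.
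\end{proof}

\subsection{Proof of Theorem~\ref{thm:general} and Proposition~\ref{prop:anneal}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $X_s$ and $X'_s$ be the Glauber dynamics for $\mu$ and for $\pi$, both started at $g$. Let $\bar\pi$ be the majorant conditioned on all components being in $\cS$. Let $Z_s$ be the Glauber dynamics for $\bar\pi$, started from $\bar\pi$. All three chains update the same vertex.

Call a set \emph{safe} if each of its components has fewer than $L/\Delta$ vertices. After one vertex is added to a safe set, every component has at most $L$ vertices. Suppose that $Z_s$ is safe, $X_s=X'_s$, and $D(X_s)\subseteq Z_s$. Then the conditioning on $\cS$ has no effect on the next update of $X'$ or $Z$. By the majorant property, we can couple that update so that $X_{s+1}=X'_{s+1}$ and $D(X_{s+1})\subseteq Z_{s+1}$.

Since $Z$ is stationary, \eqref{eq:tail} shows that $Z_0,\dots,Z_t$ are all safe except with probability
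\[
p=(t+1)\,n\,r^{L/\Delta}/7 .
\]
We have $r^{M+1}\le\eps/n$. So~\eqref{eq:tail} also gives $\pi(\Omega\setminus\Omega_M)\le\eps/7$, and for each $s\le t$,
\[
\Pr(X'_s\notin\Omega_M)\le p+\Pr(Z_s\text{ has a component larger than }M)\le p+\eps/7 .
\]
Now apply Lemma~\ref{lem:entropy} with $\Omega'=\Omega_M$ and $T=t$, using Lemma~\ref{lem:poincare} and~\eqref{eq:ground}. The law of $X'_t$ is within $p+2\eps/7+2\eps/\sqrt{56}\le p+\eps$ of $\pi$. Finally, $\Pr(X_t\ne X'_t)\le p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anneal}]
By~\eqref{eq:ground}, $\mu_{\ell/n}$ gives $g$ probability at least $1-\eps/2$. Let $\eps'=\eps/(2\ell)$. It suffices to show that $N$ steps for $\mu_{j/n}$, started from $\mu_{(j+1)/n}$, end within $\eps'$ of $\mu_{j/n}$.

We have $\mu_{(j+1)/n}\le e\,\mu_{j/n}$ pointwise. So the initial relative entropy is at most $1$, and the law at every later step is also at most $e\,\mu_{j/n}$. The model $\mu_{j/n}$ satisfies the Peierls condition, has barrier $b(k)=k\log\eta$, and has single-site ratios at most $\eta n/\eps$. Define $M$ and $A$ by~\eqref{eq:MA}, using this ratio bound and $\eps'$ in place of $\eps$. Then $A=(n/\eps)^{O(1)}$. Lemmas~\ref{lem:entropy} and~\ref{lem:poincare}, with $N=1+\lfloor25An/\eps'^2\rfloor$, give an error of at most $(e+1)\eps'/7+2\eps'/5<\eps'$.
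\end{proof}

\section{Applications}

\subsection{Ferromagnetic Potts model}

The constant $1/4$ in the exponent comes from the following bound on cutwidth.

\begin{lemma}\label{lem:cutwidth}
The vertices of a $k$-vertex graph of maximum degree at most $\Delta$ can be ordered so that at most $\Delta(k+2)/4$ edges leave any initial segment.
\end{lemma}

\begin{proof}
Assume $k\ge2$. Build the order greedily, always adding the vertex that gives the smallest cut, and let $c_i$ be the cut after $i$ steps. Suppose that $j=k-i\ge2$ vertices remain and that they span $m$ edges. Then $2m+c_i\le\Delta j$. Adding a uniformly random remaining vertex changes the cut by $(2m-c_i)/j\le\Delta-2c_i/j$ on average. Hence
\[
c_{i+1}\le(1-2/j)\,c_i+\Delta .
\]
The function $i\mapsto\Delta i(k-i)/(k-1)$ satisfies this recurrence with equality and vanishes at $0$. Therefore $c_i\le\Delta k^2/(4(k-1))\le\Delta(k+2)/4$ for $i<k$, and $c_k=0$.
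\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
Let $g$ be monochromatic. Let $\cS$ consist of the connected sets of at most $L=\lfloor n/2\rfloor$ vertices. Every edge leaving a polymer is bichromatic, so the Peierls condition holds with $\tau=\beta\alpha$. We may take $\eta=e^{\beta\Delta}$.

When a subset $R$ of a polymer $\gamma$ is reset, the only edges that become bichromatic join $R$ to $\gamma\setminus R$. By Lemma~\ref{lem:cutwidth}, $b(k)=\beta\Delta(k+2)/4$ is a barrier.

As a majorant take
\[
\bar w(D)=(q-1)^{|D|}e^{-\beta e(D,V\setminus D)} .
\]
Condition (a) follows from expansion. For (b), suppose that $v$ has degree $d_v$, with $i$ neighbors in $D(\sigma)$ and $j\ge i$ neighbors in $D$. The odds that an update of $\sigma$ leaves a defect at $v$ are at most
\begin{equation}\label{eq:odds}
(q-1)e^{\beta i}/e^{\beta(d_v-i)}\le(q-1)e^{\beta(2j-d_v)} .
\end{equation}
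The right side is the corresponding odds for $D$.

Apply Theorem~\ref{thm:general} with $\eps/2$. Since $\kappa^Me^{b(M)}\le e^{\beta\Delta/2}(2n/\eps)^\chi$, it applies at a time $T=O((n/\eps)^{2+\chi}\log(n/\eps))$. If $c$ is small and $n$ is large, then $P^T(g,\cdot)$ is within $3\eps/4$ of the phase of $g$.

By~\eqref{eq:half}, this phase is within $e^{-n}$ of $\mu$ conditioned on the color of $g$ having a strict majority. A coloring with no strict majority has at least $\alpha n/2$ bichromatic edges. Such colorings have total probability at most $q^ne^{-\beta\alpha n/2}\le e^{-n}$. By symmetry among the colors,
\[
\tv{\nu_T-\mu}\le3\eps/4+2e^{-n}\le\eps .
\]
The distance to $\mu$ does not increase after time $T$.
\end{proof}

\subsection{Hard-core model}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
By symmetry take $g=V^0$, so that $D(I)=I\triangle V^0$. For a connected set $\gamma$ put $k_j=|\gamma\cap V^j|$. Then $w_\gamma=\lambda^{k_1-k_0}$ if $N(\gamma\cap V^1)\subseteq\gamma$, and $w_\gamma=0$ otherwise. This is the polymer model of~\cite[Section 5.3.2]{CGGPSV}.

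Let $\cS$ consist of the connected sets with $k_1\le|V^1|/2$, so that the phase is $\pi^0$. Expansion implies that each side has at least $(n-1)/3$ vertices. We may therefore take $L=\lfloor(n-1)/6\rfloor$.

An allowed polymer has $k_0\ge(1+\alpha)k_1$. This gives $k_0-k_1\ge\alpha|\gamma|/(2+\alpha)$ and $k_1\le|\gamma|/(2+\alpha)$. So the Peierls condition holds with
\[
\tau=\frac{\alpha\log\lambda}{2+\alpha}\ge2\log(3\Delta)\ge2\log\kappa .
\]
To erase $\gamma$, first vacate $\gamma\cap V^1$ and then occupy $\gamma\cap V^0$. The weight drops by a factor of at most $\lambda^{k_1}$, so $b(k)=\tau k/\alpha$ is a barrier. We may take $\eta=\lambda$.

The model is its own majorant. Indeed, a vertex of $V^1$ becomes a defect with probability $\lambda/(1+\lambda)$ if all its neighbors are defects, and with probability $0$ otherwise. A vertex of $V^0$ becomes a defect with probability $1$ if some neighbor is a defect, and with probability $1/(1+\lambda)$ otherwise. Both probabilities increase with the defect set.

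Since $(\tau/\alpha+\log\kappa)/(\tau-\log\kappa)\le2/\alpha+1$, the first claim follows from Theorem~\ref{thm:general} with $\eps/2$.

For the second claim, suppose that $I\notin\Omega^0\cup\Omega^1$. Then $I$ contains more than half of each side. So $|I|>n/2$ and $|N(I)|\ge(1+\alpha)(n/2-1)>n/2$ for large $n$, which is impossible. Next, the sets $I\triangle V^0$ and $I\triangle V^1$ are complementary, so one of them has at least $n/2$ vertices. By~\eqref{eq:half}, $\mu(\Omega^0\cap\Omega^1)\le2e^{-n}$. The mixture of the $\pi^i$ with weights proportional to $\mu(\Omega^i)$ is within this distance of $\mu$.
\end{proof}

\section{Lower bounds}

Both constructions use Friedman's theorem~\cite{Friedman} in the following form. For every even $d\ge4$ and all large $k$, there is a $d$-regular graph on $k$ vertices whose nontrivial adjacency eigenvalues have absolute value at most $2\sqrt d$. We call it a $(k,d)$-graph. Every vertex set $S$ of such a graph satisfies
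\begin{equation}\label{eq:spectral}
e(S,S^c)\ge(d-2\sqrt d)\,\frac{|S|(k-|S|)}k,\qquad
\sum_v\Bigl(|N(v)\cap S|-\frac{d|S|}k\Bigr)^2\le4d|S| .
\end{equation}

\subsection{Ferromagnetic Potts model}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The graph.} Let $N$ be large. Let $k$ be the largest even integer with $e^{\beta\alpha k}\le N/\log^2N$, and let $m=\lfloor N/(4\alpha k)\rfloor$. Let $d$ be the largest even integer not exceeding $\Delta-\alpha$. Take an $(N,16\alpha)$-graph, the \emph{core}, and $m$ disjoint $(k,d)$-graphs, the \emph{blocks}. Join each block vertex to $\alpha$ core vertices, using each core vertex at most once. The result has $n\le5N/4$ vertices and maximum degree at most $\Delta$.

Let $|S|\le n/2$, and let $S_0$ and $S_1$ be the parts of $S$ in the core and in the blocks. Then $N-|S_0|\ge3|S_0|/5$. By~\eqref{eq:spectral}, at least $4\alpha\cdot3|S_0|/5\ge(\alpha+1)|S_0|$ core edges leave $S$. At least $\alpha|S_1|-|S_0|$ edges join $S_1$ to core vertices outside $S$. So the graph is an $\alpha$-expander.

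\emph{Equilibrium.} Fix a color $g$. Call a block \emph{$g$-flipped} if at least $k/2$ of its vertices have other colors. Given the colors of the core, the blocks are independent under $\mu$. Exchanging $g$ with a fixed other color inside one block changes the weight by a factor of at least $e^{-\beta\alpha k}$. It also turns a block that is not $g$-flipped into one that is. So each block is $g$-flipped with conditional probability at least $e^{-\beta\alpha k}/2$. Since $me^{-\beta\alpha k}\to\infty$, with $\mu$-probability $1-o(1)$ there is a $g$-flipped block for every color $g$.

\emph{The dynamics.} Start from the all-$g$ configuration and fix a block $B$. Let $Z_s$ be the stationary Glauber dynamics on the subsets $D\subseteq B$ with $|D|\le k/2$, for the weights
\[
\bigl((q-1)e^{\beta\alpha}\bigr)^{|D|}e^{-\beta e(D,B\setminus D)} .
\]
It moves only when a vertex of $B$ is chosen. Its update odds are those in~\eqref{eq:odds} with all neighbors outside $B$ counted as defects. So we can keep the defects of $B$ inside $Z_s$ up to the first time that $|Z_s|=k/2$.

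The empty set has weight $1$, and $4(q-1)\le e^{\beta\alpha}$. By~\eqref{eq:spectral},
\[
\Pr(|Z_s|=k/2)\le2^k\bigl((q-1)e^{\beta\alpha}\bigr)^{k/2}e^{-\beta(d-2\sqrt d)k/4}
\le\exp\Bigl(-\beta\alpha k\Bigl(\frac{d-2\sqrt d}{4\alpha}-1\Bigr)\Bigr).
\]
Now $\beta\alpha k=(1-o(1))\log n$ and $d\ge\Delta-2\alpha$. A union bound over blocks and times shows that some block becomes $g$-flipped within $t$ steps with probability at most
\[
(t+1)\,n^{-\frac{\Delta-2\sqrt\Delta}{4\alpha}+\frac52+o(1)} .
\]
This is $o(1)$ for $t$ as in the theorem. So under $\nu_t$, with probability $1-o(1)$ there is a color $g$ with no $g$-flipped block.
\end{proof}

\subsection{An Ising model that leaves its ground state}

We now prove Theorem~\ref{thm:counter}. Put
\[
d=400,\qquad F=d+3,\qquad B=20F,\qquad h=\lceil13F\beta\rceil .
\]
A vertex is \emph{occupied} if its spin is $1$ and \emph{vacant} otherwise. We identify a configuration with its occupied set.

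\paragraph{The gadget.}
A gadget consists of three vertices $s,x,y$ and a rooted tree. The root $u_0$ has a single child $u_1$. Below $u_1$ the tree is complete and binary, and its leaves are at depth $h$, where $u_0$ has depth $0$. We regard $s$ as the parent of $u_0$, but not as a tree vertex.

Let $\psi(j)=j(j-1)/2$. On the integers $\psi$ is nonnegative, and it vanishes only at $0$ and $1$. The \emph{penalty} $\Phi$ of a gadget configuration is the sum of the following nonnegative integer terms:
\begin{enumerate}[(i)]
\item $\psi\bigl(\sum_u\sigma_u-\sigma_v\bigr)$ for each tree vertex $v$, where $u$ runs over the parent and children of $v$;
\item $\sigma_u\sigma_v$ whenever $u$ and $v$ are siblings, or $u$ is the third ancestor of $v$;
\item $\sigma_y(1-\sigma_x)$, \ $\sigma_x\sigma_s$, \ and \ $\psi(\sigma_y+\sigma_{u_0}-\sigma_x)$;
\item $\sigma_v(1-\sigma_y)$ for each of the two children $v$ of $u_1$.
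\end{enumerate}
A single-site change is \emph{legal} if $\Phi=0$ both before and after it.

A \emph{dimer} or \emph{trimer} is a descending path of two or three tree vertices, respectively. The depth of a dimer is the depth of its lower end. A \emph{released state} is a configuration $\{x,y\}\cup W$, where $W$ is a dimer or a trimer.

\begin{lemma}\label{lem:legal}
The states reachable from $\emptyset$ by legal moves are the released states and the states on the path
\begin{equation}\label{eq:path}
\emptyset,\ \{s\},\ \{s,u_0\},\ \{s,u_0,u_1\},\ \{u_0,u_1\},\ \{x,u_0,u_1\},\ \{x,y,u_0,u_1\}.
\end{equation}
The legal moves among them are the steps of this path, the extension of a released dimer to a trimer, and the reverses of these moves.
\end{lemma}

\begin{proof}
All listed states have $\Phi=0$. We check that no other move from them is legal.

By (i), an occupied tree vertex needs an occupied parent or child. So a tree vertex cannot be added away from the occupied path, a released dimer cannot shrink, and a trimer cannot lose its middle vertex. By (ii), the occupied path cannot branch or exceed three vertices.

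By (iii), $y$ can be occupied only if $x$ is, $x$ and $s$ are never both occupied, and $\sigma_x=\sigma_y$ unless $u_0$ is occupied. So in a released state $s$ cannot be added and $x$ cannot be removed. Using (iv) as well, $y$ can be removed only when $W=\{u_0,u_1\}$.

In the first six states of~\eqref{eq:path}, $y$ is vacant. By (iv), no child of $u_1$ can be added. By (i), $s$ cannot be removed from $\{s,u_0\}$, the vertex $u_0$ cannot be removed while $u_1$ is occupied, and $u_1$ cannot be removed unless $s$ is occupied. By (iii), $x$ can be added only to $\{u_0,u_1\}$, the vertex $y$ can be added only to $\{x,u_0,u_1\}$, and $s$ cannot be added to $\{x,u_0,u_1\}$. This leaves only the steps of~\eqref{eq:path}.
\end{proof}

\paragraph{The Hamiltonian.}
Let $K$ be a large multiple of $24$, and take a $(K,d)$-graph, the \emph{core}. Give each core vertex $z$ its own gadget, with configuration $\sigma^z$ and with $y_z$ as its vertex $y$. Define
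\[
H(\sigma)=\sum_z\Bigl(F|\sigma^z|+B\,\Phi(\sigma^z)+\sigma_z-(F-1)\sigma_z\sigma_{y_z}\Bigr)+\sum_{zz'\text{ a core edge}}(\sigma_z-\sigma_{z'})^2 .
\]
On $\{0,1\}^V$ this is a multilinear quadratic polynomial with bounded integer coefficients and no constant term. Its interaction graph $G$ has maximum degree $d+1=401$. Since $\Phi\ge0$ and $\sigma_z\sigma_{y_z}\le\sigma_{y_z}$, we have $H(\sigma)\ge|\sigma|$. This proves part (a) of the theorem. For large $\beta$, each gadget has at most $e^{10F\beta}$ vertices.

It is convenient to update each vertex at the rings of an independent rate-one Poisson clock. The sequence of updates is then the discrete-time Glauber dynamics. Let $t_0=e^{8F\beta}$.

\begin{lemma}\label{lem:pulse}
Start from the all-zero configuration. Each core vertex $z$ is occupied at time $t_0+\beta$ with probability $1-o(1)$, where $o(1)\to0$ as $\beta\to\infty$, uniformly in $K$.
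\end{lemma}

\begin{proof}
Consider the gadget of $z$. A move from $\Phi=0$ to $\Phi\ge1$ raises $H$ by at least $B-F$. So the probability that such a move occurs before time $2t_0$ is at most
\[
2t_0\,e^{10F\beta}e^{-19F\beta}=o(1).
\]
We may therefore suppress these moves, after which the gadget moves as in Lemma~\ref{lem:legal}. Whatever the state of $z$, a legal addition has rate at least $e^{-F\beta}/2$ and a legal removal has rate at least $1/2$. Every state has at most three legal moves.

From any state, a released dimer of depth at least $2$ can be reached by at most six additions and two removals. So this happens within one unit of time with probability $\Omega(e^{-6F\beta})$.

From there on, and until the dimer has depth $1$, the rates do not depend on the rest of the graph. Each extension of the dimer has rate $1/(1+e^{F\beta})$, and a trimer is equally likely to lose either end. Hence the depth of the dimer performs a lazy random walk. At depths $2,\dots,h-1$ it is twice as likely to increase as to decrease. It reaches $h$ before $1$ with probability at least $1/2$. The expected time until it reaches one of them is $O(he^{F\beta})$.

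It follows that in any period of length $1+e^{(F+1)\beta}$, conditionally on the past, the gadget visits a dimer of depth $h$ with probability at least $e^{-(6F+1)\beta}$. There are at least $e^{(7F-1)\beta}/3$ disjoint such periods before time $t_0$. So with probability $1-o(1)$, depth $h$ is reached by then.

By the gambler's ruin formula, an excursion from depth $h$ reaches depth $1$ with probability at most $2^{2-h}$. The expected number of excursions before time $2t_0$ is at most $2t_0$, and $t_02^{-h}\le e^{-F\beta}$. So with probability $1-o(1)$ the gadget is in a released state throughout $[t_0,2t_0]$. In particular, $y_z$ is occupied throughout this interval.

While $y_z$ is occupied, occupying $z$ changes $H$ by at most $1-(F-1)+d=-1$. With probability $1-e^{-\beta}$, the vertex $z$ is updated during $[t_0,t_0+\beta]$. Realize its updates by independent uniform random variables. Except with probability $e^{-\beta}$, the last of these updates occupies $z$ if $y_z$ is occupied at that moment.
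\end{proof}

\begin{lemma}\label{lem:trap}
Let $\beta$ be large. Start from any configuration with at most $K/24$ vacant core vertices. Except with probability $2^{1-K/48}$, at most $K/12$ core vertices are vacant throughout the next $2^{K/48}$ updates.
\end{lemma}

\begin{proof}
Let $S$ be the set of vacant core vertices, and suppose that $K/24\le|S|\le K/12$. Call a core vertex \emph{exposed} if it has at least $d/3$ neighbors in $S$. By the second inequality in~\eqref{eq:spectral}, the number of exposed vertices is at most
\[
4d|S|/(d/4)^2=0.16|S| .
\]
For any other core vertex, being vacant costs at least $d/3-1\geq1$ more than being occupied, whatever the gadgets do. An update leaves such a vertex vacant with probability at most $e^{-\beta}$. So for large $\beta$, one step increases $|S|$ with probability at most $0.2|S|/n$ and decreases it with probability at least $0.8|S|/n$.

Hence $2^{|S|}$ is a supermartingale while $|S|$ is in this range. From $|S|=K/24$, the probability of exceeding $K/12$ before dropping below $K/24$ is at most $2^{-K/24}$. Take a union bound over the at most $2^{K/48}+1$ times at which such an excursion can begin.
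\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Part (a) was shown above. For (b), fix a large $\beta$ and let $K\to\infty$, so that $n=\Theta(K)$. By Lemma~\ref{lem:pulse} and Markov's inequality, with probability at least $0.99$ there are at most $K/24$ vacant core vertices at time $t_0+\beta$. With probability tending to $1$, only $O(K)$ updates have been made by then. Let $t=\lfloor2^{K/48}\rfloor$. By Lemma~\ref{lem:trap}, with probability at least $0.98$ most of the core is occupied after exactly $t$ updates.

On the other hand, $e^{-\beta H}$ factors over the components of the occupied set. By (a), it satisfies the Peierls condition with $\tau=\beta$ for all connected sets. By~\eqref{eq:sum}, each vertex is occupied under $\mu$ with probability at most $r/7$, which tends to $0$ as $\beta\to\infty$. So for large $\beta$, most of the core is occupied with $\mu$-probability at most $0.01$.

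Thus $\tv{P^t(0,\cdot)-\mu}\ge9/10$. The distance to stationarity is nonincreasing, so the same bound holds at all earlier times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKL} C.~Borgs, J.~T. Chayes, J.~Kahn, and L.~Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures \& Algorithms}, 42(1):1--28, 2013.

\bibitem{CGGPSV} Z.~Chen, A.~Galanis, L.~A. Goldberg, W.~Perkins, J.~Stewart, and E.~Vigoda. Fast algorithms at low temperatures via Markov chains. arXiv:1901.06653, version of April 2021.

\bibitem{FFG} R.~Fern\'andez, P.~A. Ferrari, and N.~L. Garcia. Loss network representation of Peierls contours. \emph{Annals of Probability}, 29(2):902--937, 2001.

\bibitem{Friedman} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Memoirs of the AMS}, 195(910), 2008.

\bibitem{GSt} A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

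\bibitem{GS} R.~Gheissari and A.~Sinclair. Low-temperature Ising dynamics with random initializations. In \emph{STOC}, 2022. arXiv:2106.11296.

\bibitem{GSS} R.~Gheissari, A.~Sly, and Y.~Sohn. Rapid phase ordering for Ising and Potts dynamics on random regular graphs. Preprint, 2025.

\bibitem{HPR} T.~Helmuth, W.~Perkins, and G.~Regts. Algorithmic Pirogov--Sinai theory. In \emph{STOC}, pages 1009--1020, 2019.

\bibitem{HMRW} B.~Huang, S.~Mohanty, A.~Rajaraman, and D.~X. Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. In \emph{STOC}, 2025.

\bibitem{JKP} M.~Jenssen, P.~Keevash, and W.~Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM Journal on Computing}, 49(4):681--710, 2020.

\bibitem{LS} Z.~Li and A.~Sly. Improved rapid phase ordering for Ising and Potts dynamics on random regular graphs. arXiv:2610.27673, 2026.

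\bibitem{LY} J.~Liu and Y.~Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{LMRRW} K.~Liu, S.~Mohanty, P.~Raghavendra, A.~Rajaraman, and D.~X. Wu. Locally stationary distributions: a framework for analyzing slow-mixing Markov chains. In \emph{FOCS}, 2024.

\bibitem{PS} V.~Paliy and Y.~Sohn. Rapid mixing within a phase for Ising models. arXiv:2610.23777, 2026.

\end{thebibliography}

\end{document}
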